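# CONDENSATES, PIONS AND STRINGS IN ALMOST CONFORMAL VACUA

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the infrared physics of the confining vacua of softly broken $\mathcal N=2$ SQCD which descend from superconformal points: the $r=n_f/2$ vacua of the unitary theories and the Chebyshev vacua of the symplectic and orthogonal theories, for arbitrary rank and number of flavors. The monopole condensates of the colliding Abelian vacua have finite nonzero limits, contrary to the conclusion of Auzzi, Grena and Konishi for the sextet vacuum. At the conformal point the adjoint mass $\mu$ acts as a Fayet–Iliopoulos term, whose coefficient we compute. At leading order in $\mu$ this fixes the full Kähler potential of the Nambu–Goldstone bosons, whether or not the fixed point has a Lagrangian. In the orthogonal theories spinor sources are confined with tension $4\pi|\mu\Lambda|$, independently of the numbers of colors and flavors. The central charges of the confined monopoles agree with those of kinks in two-dimensional $USp(2)$ and $O(2)$ gauge theories.

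## 1. Introduction

Softly broken $\mathcal N=2$ gauge theories are among the few four-dimensional systems in which confinement can be computed [1]. In many of their confining vacua, however, the parent theory is an interacting superconformal field theory (SCFT), with mutually nonlocal massless dyons. This happens in the $r=n_f/2$ vacua of $SU(N)$ theories with equal quark masses, and in the Chebyshev vacua of the massless $USp$ and $SO$ theories [2, 3].

Auzzi, Grena and Konishi [4] studied the simplest example, the sextet vacuum of $SU(3)$ with $n_f=4$. They split it into six Abelian vacua and concluded that all monopole condensates vanish when the six merge. Since confinement and flavor symmetry breaking survive, they proposed that some other, strongly coupled condensate takes over.

The fixed points are now better understood [5, 6, 7]. Using dual descriptions, Giacomelli and Konishi [8] derived confinement and symmetry breaking for $SU(3)$, $SU(4)$ and $USp(2N)$ with four flavors, $SO(2N+1)$ with one flavor, and $SO(2N)$ with two. Their superpotential has a linear term of order $\mu\Lambda$. Their method needs a Lagrangian for the sector carrying the flavor symmetry, and they left general $n_f$ open. For $U(N)$, the condensates in the Abelian vacua [9] and the theory on the strings [10] are known. The formula of Ref. [9] is already in conflict with the vanishing claimed in Ref. [4].

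In this paper we treat all these vacua by a method which needs no Lagrangian for the fixed point. One parameter $\xi$, Eq. (2.6), determines the limits of the monopole condensates, Eq. (3.4), the Kähler potential of the Nambu–Goldstone bosons, Eq. (4.4), and the string tensions, Eq. (5.3). The main new results concern $USp$ and $SO$. The unitary case, which is closer to known results, corrects Ref. [4] and checks the method.

Our inputs are the Seiberg–Witten curves, the large-$\mu$ description of the vacua [2, 3], and standard effective field theory. Sections 2 and 3 are exact consequences of the curves and the Abelian effective action. Sections 4 and 5 hold at leading order in $\mu/\Lambda$.

## 2. The Almost Conformal Vacua of $SU$, $USp$ and $SO$ Gauge Theories

A hypermultiplet of central charge $Z$ is normalized by $K=|Q|^2+|\tilde Q|^2$, $W=Z\tilde QQ$. A semiclassical quark has $Z=m_i-\phi_a$. The $\mathcal N=1$ perturbation is $W=\mu u$, with $u=\frac12\sum_{a=1}^N\phi_a^2$.

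The curves of all the theories [11] can be written as

$$t+\frac{\Lambda^{2b}q(x)}{t}=p(x),\qquad q(x)=\prod_{j=1}^{2n}(x-m_j),\qquad \lambda=\frac{x}{2\pi i}\,d\log t, \tag{2.1}$$

with the data of Table 1. For $USp$ and $SO$ we set $m_{n+i}=-m_i$. Asymptotic freedom means $b\equiv\nu-n\ge1$, and $p=x^\nu-\kappa u\,x^{\nu-2}+\dots$, up to a constant shift of $u$. The variable $y=t-\Lambda^{2b}q/t$ satisfies $y^2=p^2-4\Lambda^{2b}q$.

| Gauge group | $\nu$ | $n$ | $p(x)$ | $\kappa$ | $G/H$ |
|---|---|---|---|---|---|
| $SU(N)$, $n_f$ even | $N$ | $n_f/2$ | $\prod_a(x-\phi_a)$ | 1 | $SU(2n)/S(U(n)\times U(n))$ |
| $USp(2N)$, $n_f\ge2$ | $2N+2$ | $n_f$ | $x^2\prod_a(x^2-\phi_a^2)+2i^n\Lambda^b m_1\cdots m_n$ | 2 | $SO(2n)/U(n)$ |
| $SO(2N+1)$, $N\ge2$ | $2N-1$ | $n_f$ | $x^{-1}\prod_a(x^2-\phi_a^2)$ | 2 | $USp(2n)/U(n)$ |
| $SO(2N)$, $N\ge3$ | $2N-2$ | $n_f$ | $x^{-2}\prod_a(x^2-\phi_a^2)$ | 2 | $USp(2n)/U(n)$ |

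*Table 1: The curves, and the flavor symmetry breaking $G\to H$ found in Refs. [2, 3].*

### 2.1 Location of the Colliding Vacua

The maximally degenerate curves have a rational parametrization, familiar from M theory and matrix models [12]:

$$x=x_0+z+\frac{h^2}{z},\qquad t(z)=z^{\nu-2n}\prod_{j=1}^{2n}(z-z_j), \tag{2.2}$$

where

$$x(z_j)=m_j,\qquad h^{2\nu-4n}\prod_j z_j=\Lambda^{2b},\qquad \nu x_0+\sum_jz_j=0. \tag{2.3}$$

Since $(z-z_j)(h^2/z-z_j)=-z_j(x-m_j)$, we have $t(z)\,t(h^2/z)=\Lambda^{2b}q$. The sum $p=t(z)+t(h^2/z)$ is a monic polynomial in $x$ of degree $\nu$, and the last condition removes its $x^{\nu-1}$ term. The difference is

$$y=w\,R(x),\qquad w=z-\frac{h^2}{z}=\sqrt{(x-x_0)^2-4h^2}, \tag{2.4}$$

with $R$ monic of degree $\nu-1$.

For $USp$ and $SO$ we take $x_0=0$ and $z_{n+i}=-z_i$. Then $p$ has parity $(-1)^\nu$, and $R$ has the opposite parity. For $SO$ this is the function of Table 1 with one $\phi_a=0$. For $USp$ the constant term $p(0)=2(ih)^{\nu-2n}\prod_{i=1}^n(-z_im_i)$ must have its prescribed value. Eq. (2.3) ensures this up to a sign, which is one further condition.

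Now let all $m_j=m$, with $m=0$ for $USp$ and $SO$. Each $z_j$ is one of the two roots $z_\pm$ of $x(z)=m$. In the vacua of interest each root occurs $n$ times, and (2.3) becomes

$$h^{2b}=\Lambda^{2b},\qquad m-x_0=\frac{\nu m}{b}. \tag{2.5}$$

We define $\xi=\mu(z_+-z_-)=\mu w(m)$, that is,

$$\xi=\mu\sqrt{\frac{N^2m^2}{(N-n)^2}-4h^2}\quad(SU),\qquad\qquad \xi=2i\mu h\quad(USp,\ SO). \tag{2.6}$$

We assume $\xi\neq0$. This excludes only the higher critical points of the $SU(N)$ theory, at $Nm=\pm2bh$, which belong to a different class [6, 7].

As $z_+\ne z_-$, each $z_j$ is locally holomorphic in $(m_j,h^2,x_0)$. The solution (2.5) is nondegenerate, so each assignment of $z_\pm$ to the flavors extends to nearby masses. For each of the $b$ values of $h^2$ we obtain $\binom{2n}{n}$ vacua for $SU$, $2^{n-1}$ for $USp$ and $2^n$ for $SO$. These are the multiplicities of Refs. [2, 3], so the list is complete.

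At the collision $t=z^b(x-m)^n$, and

$$R=(x-m)^n\,\frac{z^b-(h^2/z)^b}{z-h^2/z}. \tag{2.7}$$

The second factor has simple zeros at $z=he^{i\pi k/b}$, $k=1,\dots,b-1$. Those away from $x=m$ describe ordinary massless monopoles, which we call spectators.

### 2.2 Meson Condensates

At large $z$ one has $d\log t=(\nu+\sum_{k\ge1}\sum_j z_j^k/z^k)\,dz/z$. Taking the residue of $x^2\,d\log t$ at infinity gives, up to a constant,

$$2\kappa u=2\nu h^2-\nu x_0^2+\sum_jz_j^2 .$$

On the other hand, differentiation of the three conditions (2.3) at fixed $\Lambda$ gives

$$\sum_jz_j\,dm_j=-\nu x_0\,dx_0+\sum_jz_j\,dz_j+2n\,dh^2+(\nu-2n)\,dh^2=\kappa\,du .$$

Hence

$$\langle\tilde Q_iQ_i\rangle=\mu\frac{\partial u}{\partial m_i}=\mu z_i . \tag{2.8}$$

Thus $\xi$ is the difference between the two eigenvalues of the meson matrix.

## 3. Monopole Condensates as the Vacua Collide

For generic masses the zeros of $R$ are simple. Each vacuum is then described by

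$$W=\sum_kZ_k\tilde M_kM_k+\mu\,u(Z),\qquad -\langle\tilde M_kM_k\rangle=\xi_k\equiv\mu\frac{\partial u}{\partial Z_k}. \tag{3.1}$$

There is no need to invert the period matrix. Under a change of the moduli at fixed $x$, Eq. (2.1) gives $\delta\log t=\delta p/y$. The period $Z_e$ on a small circle around a simple pole $e$ of $\delta p/R$ therefore varies by

$$\delta Z_e=-\frac1{2\pi i}\oint\frac{\delta p}{y}\,dx=-\frac1{w(e)}\,\mathrm{Res}_{e}\frac{\delta p}{R}.$$

The rational function $\delta p/R$ behaves as $-\kappa\,\delta u/x$ at infinity. By the residue theorem,

$$\kappa\,\delta u=\sum_e w(e)\,\delta Z_e . \tag{3.2}$$

For $SU(N)$ each zero $e_k$ of $R$ gives one massless hypermultiplet. For $USp$ and $SO$ each pair $\pm e_k$ gives one. As $\delta p/R$ is odd, the two members of a pair contribute equally, which cancels $\kappa=2$.

The origin needs separate attention. For $USp$ there is no pole, because $\delta p=O(x^2)$. For $SO$ there is a simple pole. We show in Appendix A that its period $Z_0$ is the central charge of one hypermultiplet for $SO(2N+1)$, and the sum of two such central charges for $SO(2N)$. Denoting the condensates of these particles by $\xi_s$, we find for all masses

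$$\xi_k=\mu\,w(e_k),\qquad \xi_s=\tfrac12\mu\,w(0)=i\mu h . \tag{3.3}$$

For unitary groups this is the formula of Ref. [9].

The numbers $h^2$, $x_0$ and $e_k$ are continuous at the collision. For every zero which tends to $m$ we therefore obtain, with a suitable orientation of the cycles,

$$\xi_k\to\xi,\qquad\qquad \xi_s\to\xi/2 . \tag{3.4}$$

**None of the condensates vanishes, and their limits are the same in all the colliding vacua.**

It is instructive to see where the argument of Ref. [4] fails. There $p=x^3-Ux-V$ and $R=(x-e_1)(x-e_2)$, so that

$$\frac{\partial Z_1}{\partial(U,V)}=\frac{(e_1,\,1)}{(e_1-e_2)\,w(e_1)},\qquad \frac{\partial Z_2}{\partial(U,V)}=-\frac{(e_2,\,1)}{(e_1-e_2)\,w(e_2)} .$$

These derivatives do diverge as $e_1\to e_2$, but with opposite signs. The vacuum equations $\sum_k\xi_k\,\partial Z_k/\partial(U,V)=(\mu,0)$ are solved by $\xi_k=\mu w(e_k)$, and the divergences cancel. In the units $2\Lambda=1$ of Ref. [4], all twelve condensates tend to $\mu\sqrt{9m^2-1}$.

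By (3.3), a condensate vanishes only if a zero of $w$ joins the collision. This is what happens at the $SU(2)$, $n_f=1$ Argyres–Douglas point [13], and it distinguishes that point from the sextet vacuum.

## 4. Low-Energy Physics at the Conformal Point

The Abelian action (3.1) describes the dynamics only for mass differences much larger than $|\xi|^{1/2}$. We now set $m_j=m$ first, and then turn on $\mu$.

### 4.1 The Adjoint Mass as a Fayet–Iliopoulos Term

Let $c$ be a circle of fixed radius about $x=m$, enclosing just the colliding branch points. Their number is even, so $c$ lifts to a closed cycle. Its period $a=\oint_c\lambda$ is holomorphic in a full neighborhood of the conformal point, and $c$ does not intersect the cycle of any light particle. Thus $a$ is the scalar of an Abelian vector multiplet which is local with respect to all light states. The same is true of the spectator periods $Z_k$.

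To find the remaining coordinates, write $p=p_*+\sum_jv_j(x-m)^{n-j}$, where $p_*$ is the polynomial at the conformal point. With $t=(x-m)^nt'$ the curve is

$$t'+\frac{\Lambda^{2b}}{t'}=\frac{p_*}{(x-m)^n}+\sum_j\frac{v_j}{(x-m)^j}. \tag{4.1}$$

The first term on the right is regular at $x=m$, and $\lambda\sim(x-m)\,d\log t'$. So $x-m$ has dimension one, and $v_j$ has dimension $j$ for $j\ge2$, in agreement with Refs. [5, 7]. Table 2 lists the values allowed by the form of $p$. Together with $a$ and the spectators, these operators account for the full rank.

| Gauge group | Dimensions |
|---|---|
| $SU(N)$ | $n,\ n-1,\dots$ |
| $USp(2N)$ | $n-2,\ n-4,\dots$ |
| $SO(2N+1)$ | $n+1,\ n-1,\dots$ |
| $SO(2N)$ | $n,\ n-2,\dots$, and $(n+2)/2$ for the Pfaffian |

*Table 2: Coulomb branch operators other than $a$ and $Z_k$. Each sequence is restricted to values $\ge2$.*

Consider a variation with $\delta v_j=0$ for all $j\ge2$. If $R$ has a zero of order $n$ at $x=m$, then $\delta p/R$ has at most a simple pole there. For $USp$ and $SO$ with $b$ even, the zero has order $n+1$. In that case parity forces $v_1=0$, and the pole is again simple. Eq. (3.2) therefore applies at the conformal point itself, and

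$$\mu u=\text{const}+\zeta\,a+\sum_{\rm spectators}\xi_kZ_k+\mu\,\mathcal O_{\ge2},\qquad\quad \zeta=\frac{\xi}{\kappa}. \tag{4.2}$$

Here $\mathcal O_{\ge2}$ contains the $v_j$ with $j\geq 2$ and products of coordinates, so it has dimension at least two. The Pfaffian does not appear linearly, since all other quantities are even in it.

The linear terms in (4.2) are Fayet–Iliopoulos (FI) terms. They are linear in the auxiliary fields of Abelian vector multiplets, and so preserve $\mathcal N=2$ supersymmetry [14], whatever the charged sector may be. They set the scale $|\xi|^{1/2}$. At this scale the effects of the last term have relative size at most $|\mu/\Lambda|^{1/2}$, up to logarithms, for fixed $N$ and $m/\Lambda$.

For $SU(N)$ there are finitely many values of $m$ at which a spectator reaches $x=m$. There one must also hold $v_1$ fixed. It has dimension $3/2$ [6], and the only change is that the error estimate becomes $|\mu/\Lambda|^{1/4}$.

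### 4.2 The Nambu–Goldstone Bosons

The space of vacua, as a complex variety, is independent of $\mu\ne0$, since $\mu$ can be rescaled by a complexified R symmetry. We may thus use the following result of the large-$\mu$ analysis [2, 3]. The only moduli of these vacua are the mesons, a $2n\times2n$ matrix $\mathcal M$. Their superpotential is an invariant polynomial of degree two, plus a function of $\det\mathcal M$ or a constraint on it. We normalize $\mathcal M$ so that the mass term is $\kappa^{-1}\mathrm{Tr}\,(m\mathcal M)$.

Multiplying the field equation by $\mathcal M$ gives a quadratic equation with scalar coefficients. By (2.8) its roots are $\mu z_\pm$. These are distinct, so

$$\mathcal M=\mu z_-+\xi\,\Pi,\qquad \Pi^2=\Pi,\qquad \mathrm{Tr}\,\Pi=n . \tag{4.3}$$

For $USp$ and $SO$, the matrix $\Pi-\frac12$ lies in the complexified Lie algebra of $G$. The moduli space is the orbit $G_{\mathbb C}/H_{\mathbb C}$.

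With only $\mathcal N=1$ supersymmetry, its Kähler potential would be an undetermined function of several invariants; see Ref. [15] for the case $SU(2)$, $n_f=2$. For $\mu\to0$ we know three things about it.

1. By (4.2) the metric is hyperkähler.
2. In an $\mathcal N=2$ sigma model the mass term is the holomorphic moment map [16]. On a single orbit this fixes the holomorphic symplectic form $\Omega$, including its normalization.
3. The Kähler form is exact, because the microscopic theory has a Ferrara–Zumino multiplet [17]. As the orbit is an affine variety, there is a global Kähler potential, which can be averaged over $G$.

In Appendix B we show that these conditions have exactly one smooth solution:

$$K=\frac{2|\xi|}{\kappa}\;\mathrm{Tr}\sqrt{\Pi^\dagger\Pi}. \tag{4.4}$$

These metrics are known in geometry [18]. The result here is that the strongly coupled vacuum selects this one, with the scale (2.6). On the compact manifold $G/H$, where $\Pi^\dagger=\Pi$, we obtain the chiral Lagrangian

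$$\mathcal L=F^2\,\mathrm{Tr}\,\partial_\alpha\Pi\,\partial^\alpha\Pi,\qquad F^2=\frac{|\xi|}{\kappa}. \tag{4.5}$$

In particular $F^2=|\mu\Lambda|$ in every Chebyshev vacuum.

As a consistency check, take $USp(2N)$ with five flavors. Table 2 gives a single operator of dimension three, as in the $E_6$ SCFT [19], and $E_6\supset SO(10)\times U(1)$. The Higgs branch of that theory has quaternionic dimension 11. Gauging the $U(1)$ leaves 10, which is the quaternionic dimension of the complexified $SO(10)/U(5)$.

## 5. Confining Strings

### 5.1 Tension

An FI term adds to the supersymmetry algebra a string charge proportional to the flux [14, 20]. Let $\ell$ be the flux of the multiplet $a$, in units in which a hypermultiplet of central charge $a$ would wind once. For a string ending on a source, $\ell$ is the Dirac product of the source with $c$. In the absence of spectator flux,

$$T\ge4\pi|\zeta|\,|\ell| . \tag{5.1}$$

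The bound is algebraic, so it holds for a strongly coupled charged sector. The spectator $U(1)$'s are infrared free and decouple as $\mu\to0$, so flux in them only adds to the tension.

In the sigma model the same bound reads $T\ge2|\int\Omega|$. Appendix B exhibits two-spheres in $G/H$ whose area equals $|\int\Omega|=2\pi d|\zeta|$. Here $d=2$ for the $USp$ gauge theory and $d=1$ otherwise. A holomorphic map of degree one from the transverse plane to such a sphere has an energy equal to twice the area. This lump is therefore a BPS string, with flux $\ell=d$ and tension

$$T=4\pi d\,F^2 . \tag{5.2}$$

Explicitly,

$$T_{SU}=4\pi|\xi|,\qquad T_{USp}=8\pi|\mu\Lambda|,\qquad T_{SO}=4\pi|\mu\Lambda| . \tag{5.3}$$

These values followed from the meson condensate. Independently, the vortices of the Abelian theory (3.1) have tensions $4\pi|\xi_k|$ and $4\pi|\xi_s|$. By (3.4), the smallest of those in the colliding sector tends to (5.3) in each case. The two orders of limits thus agree, including the relative factor of two between $USp$ and $SO$.

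In the orthogonal theories confinement has a strict meaning, since spinor sources cannot be screened. We show in Appendix A that dynamical particles have even $\ell$ and that spinors have odd $\ell$. Screening can reduce a spinor to $\ell=1$, with no spectator flux. The bound (5.1) applies on every plane separating two distant spinor sources, and the lump attains it. **At leading order in $\mu$, the spinor Wilson loop obeys an area law with tension $4\pi|\mu\Lambda|$, for all the ranks and flavor numbers of Table 1.**

### 5.2 Confined Monopoles as Kinks

For $U(N)$, confined monopoles are kinks of an Abelian gauge theory on the string [21, 10]. The Chebyshev vacua have a non-Abelian counterpart of this relation.

Turn on generic masses of order $\epsilon\ll|\Lambda|$, with their signs chosen so that $z_1,\dots,z_n$ are near $ih$. For $x=O(\epsilon)$ and $z$ near $ih$, one has $z^2-z_i^2\simeq ih\,(x-m_i)$. The point $-h^2/z$ is also near $ih$ and lies over $-x$. Hence

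$$\frac{t(z)}{t(h^2/z)}=(-1)^\nu\prod_{i=1}^n\frac{x-m_i}{-x-m_i}\;\big(1+O(\epsilon/\Lambda)\big). \tag{5.4}$$

The nodes $\pm e$ in this region, each pair of which supports an Abelian string with $\ell=2$, are the nonzero solutions of

$$\prod_i(e-m_i)=(-1)^\nu\prod_i(-e-m_i). \tag{5.5}$$

For even $b$ one further pair of colliding nodes lies outside the region.

Consider the cycle which runs from $e$ to $e'$ on one sheet and returns on the other. Its Dirac products with the two vanishing cycles are $+1$ and $-1$, so it is the charge of a junction of the two strings. By (5.4), its central charge at leading order is

$$Z_{ee'}=\frac1{2\pi i}\int_e^{e'}x\,d\log\prod_i\frac{x-m_i}{x+m_i}=\frac1{2\pi i}\sum_im_i\log\frac{e'^2-m_i^2}{e^2-m_i^2}. \tag{5.6}$$

Compare this with a two-dimensional $(2,2)$ theory with gauge group $USp(2)$ or $O(2)$ and $n$ doublets of twisted masses $m_i$ [22]. Its twisted superpotential is

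$$\widetilde W=-\frac1{2\pi i}\sum_{i,\pm}(\pm\sigma-m_i)\big(\log(\pm\sigma-m_i)-1\big)+\frac\nu2\,\sigma\qquad \text{mod}\ \ \mathbb Z\sigma .$$

The last term is nontrivial only for $SO(2N+1)$, where it is a theta angle $\pi$. The vacuum equation $\widetilde W'\in\mathbb Z$ is (5.5). The critical values are

$$\widetilde W-\sigma\widetilde W'=\frac1{2\pi i}\sum_im_i\big(\log(m_i^2-\sigma^2)-2\big),$$

and their differences are exactly (5.6).

The same groups appear in the lumps. Represent a point of $G/H$ as the graph of an $n\times n$ matrix $B$, antisymmetric for the $USp$ theory and symmetric for the $SO$ theory. A generic lump is a rational function $B(\omega)$ of the transverse coordinate, vanishing at infinity, with simple poles whose residues have total rank $\ell$. For $\ell=2$ this means

$$B=\frac{\chi^T\varepsilon\chi}{\omega-\omega_0}\quad(USp),\qquad\qquad B=\chi^T(\omega-X)^{-1}\chi\quad(SO).$$

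Here $\chi$ is a $2\times n$ matrix, $\varepsilon$ is the antisymmetric $2\times2$ symbol and $X$ is a symmetric $2\times2$ matrix. The redundancies are the complexified groups $USp(2)$ and $O(2)$. The field $X$ changes $\widetilde W$ only by an integer multiple of $\sigma$.

The generic moduli, the vacua in the scaling region and the central charges thus all agree. We have not derived the worldsheet kinetic terms or the BPS multiplicities.

## 6. Confinement and Symmetry Breaking

Ref. [4] asked which order parameter is responsible for confinement and symmetry breaking in an almost conformal vacuum. The answer is the parameter $\xi$. It is the limit of the Abelian monopole condensates, it gives the FI term of a $U(1)$ field coupled to the SCFT, and it is the splitting of the meson eigenvalues. The non-Abelian interactions do not remove the condensate. Their effect appears in the manifold on which it lives and in the internal structure of the strings.

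Witten suggested that the flux tube confining spinors in $SO(N)$ QCD is a soliton of the pion field [23]. Here this is realized quantitatively, with the tension related to the decay constant by (5.2). The coefficient relies on the emergent $\mathcal N=2$ supersymmetry, and we make no claim about its value for $\mu\gtrsim\Lambda$ or in ordinary QCD.

## Appendix A: Central Charges and Fluxes for $USp$ and $SO$

These curves have the symmetry $\iota:(x,t)\to(-x,(-1)^\nu t)$, which reverses $\lambda$. Charges are cycles modulo $\gamma+\iota\gamma$, with Dirac product $\langle\gamma,\gamma'\rangle=\gamma\cdot(\gamma'-\iota\gamma')$. When a pair of cycles $\delta,\iota\delta$ vanishes, the Picard–Lefschetz formula gives

$$\gamma\to\gamma+\langle\gamma,\delta\rangle\,\delta . \tag{A.1}$$

This is the monodromy of one hypermultiplet with central charge $\oint_\delta\lambda$. The semiclassical quarks are of this type, which fixes the normalization.

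Now take an orthogonal group, and let $c_0$ be a small circle about $x=0$ in a vacuum with generic masses. On it $y$ has parity $(-1)^{\nu-1}$, so $\iota$ exchanges the two sheets. Therefore $\iota c_0=-c_0$, and

$$\langle\gamma,c_0\rangle=2\,\gamma\cdot c_0 . \tag{A.2}$$

**$SO(2N+1)$.** Near the vacuum $p=s/x+O(x)$, with $s$ small. There are two branch points at $x\propto\pm s$, enclosed by $c_0$. They make a full turn around each other when $s$ circles zero. The monodromy is $\gamma\to\gamma+2(\gamma\cdot c_0)c_0$, which by (A.2) has the form (A.1). So $Z_0$ is the central charge of one hypermultiplet.

**$SO(2N)$.** Here $p=s^2/x^2+\hat p(x)$, where $s$ is proportional to the Pfaffian. At the vacuum $s=0$ and $\hat p(0)=2\Lambda^b\sqrt{q(0)}\neq0$. Nearby, for $|s|\ll|x|\ll1$ at fixed masses,

$$y^2\simeq2\hat p(0)\left(s'+Ax^2+\frac{s^2}{x^2}\right),\qquad A\neq0,$$

where $s'=\hat p(0)-2\Lambda^b\sqrt{q(0)}$ is a second local coordinate. Two divisors, $s'\simeq\mp2\sqrt A\,s$, cross transversally at the vacuum. Each carries an ordinary pair of nodes, at $e^2\simeq\pm s/\sqrt A$.

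As the vacuum is approached along either divisor, $\delta p(e)\to\delta s'\pm2\sqrt A\,\delta s$. The second derivative of the bracket at $e$ is $8A$, against $2A$ on the vacuum curve. Hence $y'(e)\to2y'(0)$, where $y'(0)$ refers to the vacuum curve, and

$$\delta Z_\pm=-\frac{\delta s'\pm2\sqrt A\,\delta s}{2y'(0)},\qquad\quad \delta Z_0=-\frac{\delta s'}{y'(0)}=\delta Z_++\delta Z_- .$$

Substitution in (3.2) gives $\xi_\pm=\mu w(0)/2$, as used in (3.3).

One can test these factors at $n_f=0$, where $|w(e_k)|=2|h|\sin(\pi k/\nu)$. Both $SO(5)$ and $USp(4)$ give condensates in the ratio $\sqrt3:1$. Both $SO(6)$ and $SU(4)$ give $\sqrt2:1:1$.

**Flux of a spinor.** The gauge charge $c$ equals $c_0$ plus twice the vanishing cycle of each enclosed pair of nodes. So $\ell$ has the parity of the Dirac product with $c_0$, and by (A.2) it is even for dynamical particles.

For a spinor source this parity is constant along a generic path in the masses. In (2.3), send all the ratios $z_i^2/h^2$ from $-1$ to $0$. The masses go to infinity, and we reach a vacuum of the pure gauge theory. There the magnetic charges of the massless particles can be taken to be the simple coroots [24]. Since $c_0$ is one of these charges or the sum of two, some weight has an odd product with it. Weights of tensor representations have even products. Hence all spinor weights have odd ones.

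Finally, a cycle through one spectator node changes the corresponding flux by one unit. A cycle which enters $c$ on one sheet and leaves on the other changes $\ell$ by two. Neither needs to affect the other fluxes. Every spinor can thus be screened to $\ell=1$ with no spectator flux.

## Appendix B: The Hyperkähler Potential

**Existence.** For $G=SU(2n)$, take flat hypermultiplets $P$ ($n\times2n$) and $\tilde P$ ($2n\times n$). Form the $U(n)$ hyperkähler quotient

$$P\tilde P=\xi\mathbf 1,\qquad PP^\dagger=\tilde P^\dagger\tilde P .$$

Its flavor moment map is $\tilde PP=\xi\Pi$, and $|\xi|^2\Pi^\dagger\Pi=(P^\dagger P)^2$. Its Kähler potential $2\,\mathrm{Tr}P^\dagger P$ is therefore (4.4).

The orbits for $G=SO(2n)$ and $USp(2n)$ are components of the fixed set of $\Pi\to1-\Pi'$. The prime denotes transposition with respect to the invariant bilinear form. This map acts on $\Pi-\frac12$ as a Lie algebra automorphism, so it preserves $\Omega$. In a suitable unitary basis

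$$\Pi=\begin{pmatrix}\mathbf 1&Y\\0&0\end{pmatrix} \tag{B.1}$$

with $Y$ square. So $\Pi$ and $1-\Pi$ have the same singular values, and the map preserves $K$. Its fixed set is thus hyperkähler. Dividing both $K$ and $\Omega$ by $\kappa=2$ gives the required moment map and (4.4).

**Uniqueness.** The form (B.1) can be reached by an element of $G$. The matrix $Y$ is arbitrary, symmetric or antisymmetric for $G=SU(2n)$, $USp(2n)$ or $SO(2n)$, respectively. Using $H$, bring $Y$ to its diagonal or skew-diagonal normal form. Then $\Pi$ splits into blocks

$$\tfrac12(1+\vec\eta_\alpha\cdot\vec\sigma),\qquad \vec\eta_\alpha\in\mathbb C^3,\qquad \vec\eta_\alpha\cdot\vec\eta_\alpha=1,$$

where $\vec\sigma$ are the Pauli matrices. Each block occurs $d$ times, with $d=2$ for $G=SO(2n)$ and $d=1$ otherwise. For $SO(2n)$ with $n$ odd there is also one constant block.

The product $X_0$ of these quadrics meets every $G$ orbit, so it suffices to find $K$ on $X_0$. This product is a component of the fixed set of a finite subgroup of $G$, generated by the sign changes of the $2d$-dimensional subspaces. It is therefore a hyperkähler submanifold for any solution of our conditions.

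On each factor $\Omega$ is a multiple of the complexified area form of the unit sphere. A mass $m\sigma_3$ gives $W=(d\,\xi/\kappa)\,m\,\eta_3$. Near $\eta_3=1$ this must equal $2m\tilde QQ$ plus a constant, with $\Omega=d\tilde Q\wedge dQ$, because $\eta_1\pm i\eta_2$ have charges $\pm2$. Using $\eta_3\simeq1-\frac12(\eta_1^2+\eta_2^2)$, we find that the multiple has modulus

$$\varrho=\frac{d\,|\xi|}{2\kappa}.$$

Invariance under the $SU(2)$ of each factor makes $K$ a function of the variables $f_\alpha=|\vec\eta_\alpha|^2\ge1$. Rotate each vector to $\vec\eta=(\cosh\tau,\,i\sinh\tau,\,0)$, so that $f=\cosh2\tau$. Use the tangent vectors

$$E=(0,0,1),\qquad E'=(-i\sinh\tau,\ \cosh\tau,\ 0).$$

They satisfy $|\Omega(E,E')|=\varrho$, $\partial f(E)=0$ and $\partial f(E')=-i\sqrt{f^2-1}$. The metric does not mix the $E$'s with the $E'$'s. With subscripts on $K$ denoting derivatives, its two blocks are

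$$g_{\alpha\beta}=K_\alpha\delta_{\alpha\beta},\qquad g'_{\alpha\beta}=f_\alpha K_\alpha\delta_{\alpha\beta}+K_{\alpha\beta}\sqrt{(f_\alpha^2-1)(f_\beta^2-1)} .$$

On a hyperkähler manifold $\Omega$ maps the tangent space isometrically to its dual. This requires $g'=\varrho^2g^{-1}$. The off-diagonal entries give $K_{\alpha\beta}=0$ for $\alpha\ne\beta$. The diagonal entries give

$$\frac{\partial}{\partial f_\alpha}\Big[(f_\alpha^2-1)K_\alpha^2\Big]=2\varrho^2 .$$

The metric is finite at $f_\alpha=1$, which fixes the integration constant: $K_\alpha=\sqrt2\,\varrho/\sqrt{1+f_\alpha}$. Up to a constant,

$$K=4\varrho\sum_\alpha\sqrt{\frac{1+f_\alpha}2}.$$

The nonzero singular value of a block is $\sqrt{(1+f_\alpha)/2}$, so this is (4.4).

On a real sphere, $f_\alpha=1$, the metric is $\varrho\,d\vec\eta_\alpha^{\,2}$. This gives (4.5). The area of the sphere is $4\pi\varrho=|\int\Omega|=2\pi d|\zeta|$, as used in Section 5.1.

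## References

1. N. Seiberg and E. Witten, hep-th/9407087; hep-th/9408099.
2. G. Carlino, K. Konishi and H. Murayama, hep-th/0005076.
3. G. Carlino, K. Konishi, S. P. Kumar and H. Murayama, hep-th/0104064.
4. R. Auzzi, R. Grena and K. Konishi, hep-th/0211282.
5. T. Eguchi, K. Hori, K. Ito and S.-K. Yang, hep-th/9603002.
6. D. Gaiotto, N. Seiberg and Y. Tachikawa, arXiv:1011.4568.
7. S. Giacomelli, arXiv:1207.4037.
8. S. Giacomelli and K. Konishi, arXiv:1209.5328; arXiv:1301.0420.
9. M. Shifman and A. Yung, arXiv:1303.1449. See also S. Bolognesi, hep-th/0411075.
10. E. Ievlev, D. Vasilev and A. Yung, arXiv:2607.09485.
11. P. C. Argyres and A. D. Shapere, hep-th/9509175; A. Hanany, hep-th/9509176; A. Hanany and Y. Oz, hep-th/9505075.
12. K. Hori, H. Ooguri and Y. Oz, hep-th/9706082; F. Cachazo, N. Seiberg and E. Witten, hep-th/0303207.
13. A. Gorsky, A. Vainshtein and A. Yung, hep-th/0004087.
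14. A. Hanany, M. Strassler and A. Zaffaroni, hep-th/9707244; A. Vainshtein and A. Yung, hep-th/0012250.
15. J. de Boer, K. Hori, H. Ooguri and Y. Oz, hep-th/9711143.
16. L. Alvarez-Gaumé and D. Z. Freedman, Commun. Math. Phys. 80 (1981) 443; 91 (1983) 87.
17. Z. Komargodski and N. Seiberg, arXiv:1002.2228.
18. U. Lindström and M. Roček, Nucl. Phys. B222 (1983) 285; O. Biquard and P. Gauduchon, C. R. Acad. Sci. Paris 323 (1996) 1259.
19. J. Minahan and D. Nemeschansky, hep-th/9608047.
20. A. Gorsky and M. Shifman, hep-th/9909015; T. Dumitrescu and N. Seiberg, arXiv:1106.0031.
21. N. Dorey, hep-th/9806056; M. Shifman and A. Yung, hep-th/0403149; A. Hanany and D. Tong, hep-th/0403158.
22. K. Hori and D. Tong, hep-th/0609032; K. Hori, arXiv:1104.2853.
23. E. Witten, Nucl. Phys. B223 (1983) 433.
24. T. J. Hollowood, hep-th/9710073.
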